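\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\CL{\mathcal{CL}}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\DeclareMathOperator{\Sing}{Sing}
\newcommand\subclass[1]{{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification:} #1.}}}

\begin{document}

\title{A sharp Hirzebruch-type inequality\\ for conic-line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
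\maketitle

\begin{abstract}
We prove a Hirzebruch-type inequality for every arrangement of $d$ lines and $k$ smooth conics in the complex projective plane, with no restriction on the singularities. Unless the arrangement is close to a pencil of lines or conics, in an explicit numerical sense, it lowers the term $8k$ in the inequality of Pokora and Szemberg to $5k$. The constant $5$ is optimal, and so are the coefficients of the correction terms needed near pencils. This is the case $R=6$ of a family of inequalities, one for each real $R\geq 6$, whose coefficients are quadratic for multiplicities up to $R$. For every even $R\geq6$, equality is attained by an arrangement containing conics.
\end{abstract}

\subclass{14C20, 14N20, 32S22, 32S65}

\section{Introduction}

The purpose of this paper is to find a sharp form of the Hirzebruch-type inequality for arrangements of conics and lines. The model is the theory of line arrangements. There, Hirzebruch's inequalities \cite{Hir83,Hir86} bound the number of points of high multiplicity in terms of the numbers of double and triple points. Langer's orbifold Miyaoka-Yau inequality \cite{Langer} leads to Bojanowski's stronger version with quadratic coefficients \cite{Boj}, which is an equality for infinitely many arrangements. We look for an equally precise statement when conics are allowed.

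Let $\CL=\{\ell_1,\dots,\ell_d,C_1,\dots,C_k\}\subset\PP^2_{\mathbb C}$ be a non-empty arrangement of $d$ lines and $k$ smooth conics, and let $D$ be their sum, of degree $n=d+2k$. Tangencies are allowed. We denote by $\Sing(\CL)$ the set of singular points of $D$, \emph{infinitely near ones included}, by $m_p$ the multiplicity of such a point, and by $t_r$ the number of those with $m_p=r$. Thus a tacnode contributes $2$ to $t_2$, and for ordinary singularities $t_r$ has its usual meaning. The formulas of B\'ezout and Noether give
\begin{equation}\label{eq:count}
n^2=4k+d+\sum_{r\geq2}r(r-1)t_r .
\end{equation}

For arrangements with ordinary singularities, Pokora and Szemberg \cite{PSz}, building on \cite{PRSz}, proved that
\begin{equation}\label{eq:PSz}
8k+t_2+\frac34t_3\geq d+\sum_{r\geq5}(2r-9)t_r .
\end{equation}
They assume that $k\geq 2$ and that six of the lines meet only in double and triple points. Pardini and Pokora \cite[Section 3]{PP} obtained \eqref{eq:PSz} for $k\geq3$ under milder conditions on the lines. They also obtained an inequality with $5k$ in place of $8k$, but with the smaller coefficients $r-4$ in place of $2r-9$; for $d=0$ see Tang \cite{Tang}. Pokora \cite[Theorem 2.1]{Pokora} proved an inequality with the coefficients $r^2/4-r$, in which the conics contribute $(2n-4)k$. Inequalities adapted to particular simple singularities, which weigh tangencies differently from ours, can be found in \cite{DP,GP}.

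We measure the distance of $\CL$ from a pencil as follows. All our pencils have an irreducible general member. For a pencil $\Lambda$, let $w(\Lambda)$ be the number of points, other than base points, in which a general member meets $D$. Let $w_1$ and $w_2$ be the minima of $w(\Lambda)$ over pencils of lines and of conics, respectively. Thus $n-w_1$ is the largest multiplicity of $D$, and $2n-w_2$ is the largest sum of the multiplicities of $D$ at the four base points of a pencil of conics. We show that every arrangement with $w_1\geq3$ satisfies
\begin{equation}\label{eq:five}
\max\{5,\,8-w_2\}\,k+t_2+\frac34t_3\geq d+\frac54t_5+\sum_{r\geq6}(2r-9)t_r .
\end{equation}
The condition $w_1\geq3$ is automatic under the hypotheses of \cite{PSz} and of \cite{PP}. The term $8k$ is needed only when the whole arrangement lies in members of one pencil of conics.

More generally, for a real number $R\geq4$ put
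$$
\theta_R(r)=\frac{r^2}{4}-r-\frac{(r-R)_+^2}{4}=
\begin{cases} r^2/4-r, & r\leq R,\\ (R/2-1)r-R^2/4, & r\geq R,\end{cases}
$$
and
$$
\Phi_R(\CL)=\Big(\frac32R-4\Big)k+t_2+\frac34t_3-d-\sum_{r\geq5}\theta_R(r)t_r
=\Big(\frac32R-4\Big)k-d-\sum_{r\geq2}\theta_R(r)t_r .
$$
Our main result, Theorem \ref{thm:main}, states that for \emph{every} arrangement and every $R\geq6$
$$
\Phi_R(\CL)\geq-\max\big\{(R/2-w_1)_+\,d,\ (R/2-w_2)_+\,k\big\}.
$$

The paper is organized as follows. In Section \ref{sec:extremal} we describe arrangements for which equality holds. Section \ref{sec:pencils} bounds the number of lines and conics in the members of a pencil of rational curves. In Section \ref{sec:bundle} we construct a rank two bundle of logarithmic forms whose Chern numbers control $\Phi_R$. The use of weights on exceptional curves goes back to \cite{BHH}, and that of such bundles to Miyaoka and Langer \cite{M84,Langer}. Their inequality settles the case of a pseudoeffective determinant. In Section \ref{sec:main} we treat the remaining case by means of Bogomolov instability, in the spirit of Reider \cite{Reider}. This produces a pencil of rational curves, and we show that its degree is at most two. Section \ref{sec:sharp} contains consequences and examples.

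\paragraph{Notation.} The ground field is $\mathbb C$. We write $x_+=\max\{x,0\}$, and $H$ denotes the pull-back of the class of a line. For a foliation $\cF$ on a smooth surface $S$ we write $N^*_\cF$ and $K_\cF$ for its conormal and canonical classes, so that $K_S=N_\cF^*+K_\cF$; see \cite{Bru}. A foliation of the plane has degree $\delta$ if $K_\cF=(\delta-1)H$.

\section{Extremal arrangements of conics and lines}\label{sec:extremal}

We start with the examples which explain the shape of $\Phi_R$.

\subsection{An infinite family}

For $h\geq1$ let $\mathcal T_h$ be the arrangement of $d=9h$ lines and $k=3h$ conics defined by
$$
(x^{3h}-y^{3h})(y^{3h}-z^{3h})(z^{3h}-x^{3h})(x^{2h}-y^hz^h)(y^{2h}-z^hx^h)(z^{2h}-x^hy^h)=0 .
$$
On the torus $xyz\neq0$ it is the pull-back, under an isogeny, of the mirror arrangement of the root system $G_2$. The complex hyperbolic structures attached to such arrangements \cite{Shen} suggested this example, but they are not used below.

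In the torus, the nine lines of $\mathcal T_1$ have nine triple points. Three of these lie on all three conics, the other six lie on none, and the conics have no further intersections there. Each conic meets three of the lines in one more point of the torus, which gives nine nodes. Now $\mathcal T_h$ is the preimage of $\mathcal T_1$ under $(x:y:z)\mapsto(x^h:y^h:z^h)$, which is \'etale of degree $h^2$ on the torus. Hence $\mathcal T_h$ has there $9h^2$ double, $6h^2$ triple and $3h^2$ sixfold points, all ordinary.

The only singular points on $xyz=0$ are the three vertices. Each lies on $3h$ lines and on two groups of $h$ simply tangent conics. For $h\geq2$ this gives three points of multiplicity $5h$ and six infinitely near points of multiplicity $h$.

\begin{proposition}\label{prop:toric}
For $h\geq3$ the arrangement $\mathcal T_h$ has $w_1,w_2\geq10h$ and $\Phi_{2h}(\mathcal T_h)=0$.
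\end{proposition}

\begin{proof}
The degree is $15h$ and the largest multiplicity is $5h$, which gives the first claim. Since $\theta_{2h}(6)=3$ and $\theta_{2h}(5h)=4h^2-5h$, we have
\[
\Phi_{2h}=3h(3h-4)-9h+9h^2+\frac92h^2-9h^2-3(4h^2-5h)-6\Big(\frac{h^2}4-h\Big)=0. \qedhere
\]
\end{proof}

For instance, $\mathcal T_3$ has $d=27$, $k=9$, $t_2=81$, $t_3=60$, $t_6=27$, $t_{15}=3$, and both sides of \eqref{eq:five} equal $171$.

\subsection{An example with ordinary singularities}\label{sec:ico}

The icosahedral arrangement of $15$ lines has $t_2=15$, $t_3=10$, $t_5=6$. Let $\mathcal I$ be obtained by adding the six conics through five of its six fivefold points. The blow-up at these six points is the Clebsch cubic surface, which has exactly ten Eckardt points \cite[Chapter 9]{Dol}. The curves of $\mathcal I$ become $21$ of its $27$ lines, and the ten triple points account for all the Eckardt points. So $\mathcal I$ has only ordinary singularities, with
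$$
d=15,\quad k=6,\quad t_2=45,\quad t_3=10,\quad t_{10}=6,\quad w_1=17,\quad w_2=14 .
$$
We get $\Phi_7(\mathcal I)=0$ and $\Phi_6(\mathcal I)=3/2$.

\section{An inequality for pencils of rational curves}\label{sec:pencils}

Let $\Lambda$ be a pencil of plane curves of degree $e\geq2$ with rational general member, and let $\delta$ be the degree of the foliation it defines. Foliations of degree zero are pencils of lines, so $\delta\geq1$. If the distinct components of a member $\Gamma$ have degrees $e_i$, we put $\bar e_\Gamma=\sum e_i$ and $\sigma_\Gamma=\sum_{i<j}e_ie_j$. Let $P,Q$ generate $\Lambda$. Removing the divisorial zeros of $P\,dQ-Q\,dP$ gives Darboux's formula
\begin{equation}\label{eq:darboux}
\delta=2e-2-\sum_\Gamma(e-\bar e_\Gamma).
\end{equation}

\begin{lemma}\label{lem:degone}
If $\delta=1$, then the members of $\Lambda$ contain at most three lines in total. If moreover $e\geq3$, they contain no smooth conic.
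\end{lemma}

\begin{proof}
The foliation is given by a linear vector field on $\mathbb C^3$, and the invariant lines are its eigenvectors on linear forms. Four of them would give a two-dimensional eigenspace, hence a first integral of degree one. If a smooth conic $q=0$ is invariant, we may add a multiple of the Euler field so that the vector field annihilates $q$. It is then skew-symmetric with respect to $q$, so it also annihilates a linear form $\ell$. Then $q/\ell^2$ is a first integral and $e\leq2$.
\end{proof}

\begin{lemma}\label{lem:fibres}
One has $\sum_\Gamma(e-\bar e_\Gamma+\sigma_\Gamma)\leq(e-1)(\delta+1)$.
\end{lemma}

\begin{proof}
Resolving the base points gives a $\PP^1$-fibration. We contract $(-1)$-curves in its fibres one at a time, pushing $H$ forward, until we reach a Hirzebruch surface. At each stage we define $\bar e$ and $\sigma$ for every fibre, using the intersection numbers $e_i\geq0$ of $H$ with its components, and we put
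$$
\Psi=\sum_{\text{fibres}}\big(e(e-\bar e)+\sigma\big),\qquad \Theta=H^2+e\,H\cdot K+2e^2 .
$$
Initially $\Theta=(e-1)(2e-1)$. At the end $\Psi=0$. Also $\Theta=0$ at the end, because then $K^2=8$ and $2H+eK$ is a multiple of the fibre class.

Contracting a curve of $H$-degree $j$ lowers $\Theta$ by $j(e-j)$. This curve meets one or two other components of its fibre, and their degrees increase by $j$. If it meets one, of degree $e_1$, then $\Psi$ drops by $je_1\leq j(e-j)$. If it meets two, of degrees $e_1,e_2$, then $\Psi$ drops by $ej-j(\bar e-e_1-e_2)\leq j(e-j)$. So initially $\Psi\leq(e-1)(2e-1)$, and the claim follows from \eqref{eq:darboux}.
\end{proof}

\begin{proposition}\label{prop:pencil}
Assume that $e\geq3$. Let $n_\Gamma$ be the total degree of the curves of $\CL$ contained in the member $\Gamma$. Then
$$
\sum_\Gamma n_\Gamma\leq\frac92\,\delta+\frac e{32}\sum_{n_\Gamma\geq4}n_\Gamma .
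$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:degone} we may assume $\delta\geq2$, so that $3(\delta+1)\leq\frac92\delta$. Put $\delta_\Gamma=(e-\bar e_\Gamma+\sigma_\Gamma)/(e-1)\geq0$ and $\nu=n_\Gamma$. By Lemma \ref{lem:fibres} it suffices to show that $\nu\leq3\delta_\Gamma$ if $1\leq\nu\leq3$, and that $\nu\leq3\delta_\Gamma+e\nu/32$ if $\nu\geq4$.

Let $\sigma'$ be the part of $\sigma_\Gamma$ coming from pairs of curves of $\CL$. Then $\sigma_\Gamma\geq\sigma'+\nu(\bar e_\Gamma-\nu)$, so
$$
(e-1)\delta_\Gamma\geq e-\nu+\sigma' .
$$
If $1\leq\nu\leq3$ and the curves in question are not a single conic, then $\sigma'\geq\nu-1$ and $\delta_\Gamma\geq1$. For a single conic we get $\delta_\Gamma\geq(e-2)/(e-1)\geq2/3$ when $e\geq4$. When $e=3$, the member is a conic plus a line and $\delta_\Gamma=1$.

If $\nu\geq4$, then $\sigma'\geq\nu(\nu-2)/2$. The inequality between arithmetic and geometric means gives
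$$
3\delta_\Gamma+\frac{e\nu}{32}\geq3+\frac{3(\nu^2-4\nu+2)}{2(e-1)}+\frac{e\nu}{32}\geq3+\sqrt{\frac{3\nu}{16}(\nu^2-4\nu+2)} .
$$
The number under the root is $3/2$ for $\nu=4$ and $105/16$ for $\nu=5$. For $\nu\geq6$ it is at least $\nu^2-4\nu+2$. In each case it exceeds $(\nu-3)^2$.
\end{proof}

\section{Vector bundles associated with conic-line arrangements}\label{sec:bundle}

In this section $R\geq6$ is rational, $a=4/R\leq2/3$, and $\xi_p=am_p$. Let $X$ be the blow-up of the plane at all points of $\Sing(\CL)$. We write $E_p$ and $E_p^*$ for the strict and the total transform on $X$ of the exceptional curve of $p$, and $\widetilde D$ for the strict transform of $D$.

The curves of $\CL$ are smooth. Hence $B=\widetilde D+\sum E_p$ has simple normal crossings, and each infinitely near point $p\in\Sing(\CL)$ lies on just one exceptional curve, that of its \emph{parent}. The multiplicity of $p$ is at most that of its parent.

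We define weights $(\alpha_p,\beta_p)$ recursively. Let $(\bar\alpha_p,\bar\beta_p)$ denote the weights of the parent of $p$, or $(1,0)$ if $p$ is a proper point of the plane. Call $p$ \emph{accessible} if it is proper or its parent is of type (A) below. For such a point put $s_p=\xi_p+1-\bar\alpha_p$.
\begin{itemize}
\item[(A)] If $p$ is accessible, and either $s_p>2$ or $p$ is the parent of a point $q$ with $\xi_q>1$, put $\alpha_p=\min\{1,(s_p/2-1)_+\}$ and $\beta_p=0$.
\item[(B)] If $p$ is accessible, not of type (A), and $\xi_p\geq1-\bar\alpha_p$, put $\alpha_p=\beta_p=1-s_p/2$.
\item[(C)] For all other points put $\alpha_p=\bar\alpha_p$ and $\beta_p=\bar\beta_p+1-\xi_p$.
\end{itemize}
Points of type (A) have $\xi_p>1$, and inaccessible points have $\xi_p\leq1$. By induction, $0\leq\alpha_p\leq1$ for all points, and $\alpha_p\leq\beta_p$ for types (B) and (C).

Let $S$ be the blow-up of the plane at the points of type (A) only, let $\pi:X\to S$ be the natural map, and put
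$$
\Delta=\pi_*\Big(a\widetilde D+\sum(1-\alpha_p)E_p\Big).
$$
An accessible point $p$ of type (B) or (C) is a point of $S$, and $s_p$ is the multiplicity of $\Delta$ there.

By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM} there is a finite Galois cover $g:\widehat X\to X$, with $\widehat X$ smooth, such that $g^*B$ is divisible by a common denominator of $a$ and of all the weights. The fractional powers below are therefore defined on $\widehat X$ up to units. \emph{All Chern numbers and lengths on $\widehat X$ will be divided by $\deg g$.}

Choose a general point $O$ of the plane, and an affine coordinate $z$ whose level sets are the lines through $O$, the line at infinity being a general one among them. Let $z_p$ be $z$ minus its value at the proper point under $p$. It vanishes to order one along $E_p$. Let $\cE\subset g^*\Omega^1_X(\log B)$ be the reflexive subsheaf which is the whole sheaf away from $g^{-1}(B)$ and is generated
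\begin{itemize}
\item by $f^{-a}df$ and $dy$ over a general point of a component $\{f=0\}$ of $\widetilde D$,
\item by $z_p^{\alpha_p}\,dz_p/z_p$ and $z_p^{\beta_p}\,dy$ over a general point of $E_p$.
\end{itemize}
Here $y$ completes $f$, respectively $z_p$, to a coordinate system. Its choice does not matter, since $\alpha_p\leq\beta_p+1$. For type (A) one may also replace $z_p$ by any local equation of $E_p$. The sheaf $\cE$ is Galois invariant and locally free of rank two.

\begin{proposition}\label{prop:chern}
The pair $(S,\Delta)$ is log canonical, $c_1(\cE)=g^*\pi^*(K_S+\Delta)$, and
$$
G:=3c_2(\cE)-c_1(\cE)^2\leq a^2\,\Phi_R(\CL).
$$
\end{proposition}

\begin{proof}
Put $\lambda_p=\bar\alpha_p-\alpha_p$ and $\mu_p=1-\xi_p+\bar\beta_p-\beta_p$. By construction $c_1(\cE)$ is the pull-back of
\begin{equation}\label{eq:c1}
K_X+a\widetilde D+\sum(1-\alpha_p-\beta_p)E_p=(an-3)H+\sum(\lambda_p+\mu_p)E_p^* .
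\end{equation}
For type (B) we have $\lambda_p=-\mu_p=(\xi_p-1+\bar\alpha_p)/2$, and for type (C) we have $\lambda_p=\mu_p=0$. So the class \eqref{eq:c1} comes from $S$ and equals $\pi^*(K_S+\Delta)$. The coefficients on its left side are at most $1$, so $(S,\Delta)$ is log canonical.

To compute $c_2(\cE)$ we view $dz$ as a section of $\cE(-g^*L_0)$ with isolated zeros, where
$$
L_0=-2H+\sum(1-\alpha_p)E_p=-2H+\sum\lambda_pE_p^* .
$$
The point $O$ contributes a zero of length $1$. At each of the $2k$ points where a line through $O$ touches a conic $\{f=0\}$, the zero scheme has ideal $(f^a,\partial z/\partial y)$, of length $a$. At a point of $\widetilde D\cap E_p$, the forms $z_p^{\alpha_p}dz_p/z_p$ and $z_p^{\beta_p}f^{-a}df$ are a frame of $\cE$, so there is no zero.

The only other points to consider are those where $E_p=\{v=0\}$ meets the curve $\{u=0\}$ of its parent. For a proper point $p$, the strict transform of the line $z_p=0$ plays the role of this curve. We may assume $z_p=uv$, and our section is $u^{\bar\alpha_p}v^{\alpha_p}dz_p/z_p$. A frame of $\cE$ is
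$$
u^{\bar\alpha_p}\frac{du}u,\ \ v^{\alpha_p}\frac{dv}v\quad\text{for type (A)},\qquad
u^{\bar\alpha_p}v^{\alpha_p}\frac{dz_p}{z_p},\ \ u^{\bar\beta_p}v^{\beta_p}\frac{dv}v\quad\text{for types (B), (C)}.
$$
It suffices to check this at general points of the two curves, and in the second case one uses $\alpha_p\leq\beta_p$. So we get a zero of length $\bar\alpha_p\alpha_p$ for type (A), and no zero otherwise.

Let $M_0=(an-1)H+\sum\mu_pE_p^*$. We have shown that
$$
c_2(\cE)=L_0\cdot M_0+1+2ak+\sum_{\rm(A)}\bar\alpha_p\alpha_p .
$$
Therefore
\begin{equation}\label{eq:G}
G=6ak-a^2n^2+\sum_p\phi_p,
\end{equation}
where $\phi_p=\lambda_p^2-\lambda_p\mu_p+\mu_p^2$, with $3\bar\alpha_p\alpha_p$ added for type (A).

We compare $\phi_p$ with $\varphi(\xi_p)$, where $\varphi(\xi)=\frac34\xi^2+\frac14(\xi-4)_+^2$. For type (C) we have $\phi_p=0$. For type (B) we have $\phi_p=\frac34(\xi_p-1+\bar\alpha_p)^2\leq\varphi(\xi_p)$. For type (A), completing the square gives
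\begin{align*}
\phi_p&=\tfrac34(\xi_p-1+\bar\alpha_p)^2+(\alpha_p+1-s_p/2)^2\\
&=\tfrac34(\xi_p-1+\bar\alpha_p)^2+\tfrac14(\xi_p-3-\bar\alpha_p)_+^2+\tfrac14(2-s_p)_+^2 .
\end{align*}
Since $\xi_p>1$, the sum of the first two terms in the last line increases with $\bar\alpha_p\in[0,1]$, so it is at most $\varphi(\xi_p)$. Suppose that the third term is non-zero. Then $1<\xi_p\leq s_p<2$, so this term is less than $1/4$. Moreover $\alpha_p=0$, and $p$ is the parent of a point $q$ with $1<\xi_q<2$. This point has $2<s_q<3$ and
$$
\phi_q=\tfrac34(\xi_q-1)^2<\varphi(\xi_q)-\tfrac34,
$$
which compensates for the excess at $p$. Distinct points $p$ give distinct points $q$, so $\sum\phi_p\leq\sum\varphi(\xi_p)$.

Finally, $\varphi(ar)=a^2\big(r(r-1)-\theta_R(r)\big)$. The claim now follows from \eqref{eq:G} and \eqref{eq:count}.
\end{proof}

\section{A Hirzebruch-type inequality for conic-line arrangements}\label{sec:main}

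We need three known results.

\begin{theorem}[{\cite[Remark 4.18]{M84}, \cite[Theorem 5.1]{Langer}}]\label{thm:ML}
Let $g:\widehat X\to X$ be a finite cover of smooth projective surfaces and $B$ a simple normal crossing divisor on $X$. If $\cE\subset g^*\Omega_X^1(\log B)$ is locally free of rank two and $c_1(\cE)$ is pseudoeffective, then $c_1(\cE)^2\leq3c_2(\cE)$.
\end{theorem}

\begin{theorem}[\cite{Bog}]\label{thm:Bog}
A rank two bundle $\cE$ on a smooth projective surface with $c_1(\cE)^2>4c_2(\cE)$ has a saturated invertible subsheaf $\mathcal L$ such that $2c_1(\mathcal L)-c_1(\cE)$ is big.
\end{theorem}

This subsheaf is unique, because a second one $\mathcal L'$ would give a non-zero map $\mathcal L\otimes\mathcal L'\to\det\cE$.

\begin{theorem}[{\cite{M87}, see \cite[Chapter 7]{Bru}}]\label{thm:fol}
A foliation on a smooth projective surface whose canonical class is not pseudoeffective is birational to a fibration by rational curves.
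\end{theorem}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\CL\subset\PP^2_{\mathbb C}$ be an arrangement of $d$ lines and $k$ smooth conics with arbitrary singularities, and let $R\geq6$ be a real number. Then
\begin{equation}\label{eq:main}
\Big(\frac32R-4\Big)k+t_2+\frac34t_3+\varepsilon\ \geq\ d+\sum_{r\geq5}\theta_R(r)t_r,
\end{equation}
where $\varepsilon=\max\{(R/2-w_1)_+\,d,\ (R/2-w_2)_+\,k\}$.

Moreover, the term $\varepsilon$ can be omitted unless there is a pencil $\Lambda$ of lines or of conics, with $w(\Lambda)<R/2$, whose members contain curves of $\CL$ of total degree greater than $2n/3$.
\end{theorem}

\begin{proof}
Let $m$ be the largest multiplicity of $D$. For $R\geq m$ both $\Phi_R$ and $\varepsilon$ are non-decreasing in $R$. So we may assume $R\leq\max\{6,m\}$ and, by continuity, that $R$ is rational. We may also assume $\Phi_R<0$.

Suppose that $n\leq4$. Then $R=6$, and $\Phi_6<0$ forces $k=0$ and excludes three or four general lines. In the remaining cases some point lies on more than $2d/3$ lines and $w_1\leq1$. Both claims then follow from $\Phi_6\geq-d$.

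From now on $n\geq5$, so that $an>3$. We use the notation of Section \ref{sec:bundle}. By Proposition \ref{prop:chern} we have $G<0$.

\medskip\noindent\emph{Step 1: a foliation.}
By Theorem \ref{thm:ML}, the class $K_S+\Delta$ is not pseudoeffective. Its intersection with $H$ is $an-3>0$, so its square is at most $0$. Hence $4c_2(\cE)<\frac43c_1(\cE)^2\leq c_1(\cE)^2$, and Theorem \ref{thm:Bog} gives a subsheaf $\mathcal L$.

Being unique, $\mathcal L$ is Galois invariant. So it is generically spanned by a rational $1$-form on $X$, which defines a foliation $\cF$ on $S$. The divisor of this form, as a rational section of $\mathcal L$, is $g^*L_X$ for a $\QQ$-divisor $L_X$ on $X$. Write $L_X=\pi^*L+Y$, where $Y$ is $\pi$-exceptional, and put $M=K_S+\Delta-L$. Then $L-M$ is big.

Let $\Delta_v$ be the $\cF$-invariant part of $\Delta$ and put $\Delta_h=\Delta-\Delta_v$. Along a component $\{f=0\}$ of $\Delta$ with coefficient $c$, the sheaf $\cE$ has the frame $f^{-c}df$, $dy$. In this frame a generator of $N_\cF^*$ vanishes to order $c$ if the component is invariant, and to order $0$ otherwise. Thus
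$$
L=N_\cF^*+\Delta_v,\qquad M=K_\cF+\Delta_h .
$$

Let $Z$ be the zero scheme of $\mathcal L\to\cE$. Then $c_2(\cE)=L\cdot M+\zeta$, where $\zeta=\operatorname{length}Z-Y^2$. This is a sum of contributions $\zeta_q\geq0$ of the points $q\in S$. Putting $W=L-2M$, we obtain
\begin{equation}\label{eq:W}
W^2=3(4\zeta-L^2)-4G .
\end{equation}
Let $\delta$ be the degree of $\cF$ on the plane, let $n_v$ be the total degree of the invariant curves of $\CL$, and put $n_h=n-n_v$. Then
\begin{equation}\label{eq:WH}
W\cdot H=a(n_v-2n_h)-3\delta .
\end{equation}
Also $L\cdot H>0$, since both $L+M$ and $L-M$ meet $H$ positively.

\medskip\noindent\emph{Step 2: a pencil.}
Since $K_S+\Delta=(L-M)+2K_\cF+2\Delta_h$, the class $K_\cF$ is not pseudoeffective. By Theorem \ref{thm:fol}, $\cF$ is defined by a pencil $\Lambda$ of rational plane curves, say of degree $e$. Put $w=w(\Lambda)$. Let $F$ be a general member of the induced pencil on $S$, which is a nef curve. Let $b$ be the number of branches of $F$ at the base points on $S$.

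If $\gamma(t)$ parametrizes such a branch and the vector field $\mathbf v$ generates $\cF$ near the base point, then $\mathbf v(\gamma(t))=\psi(t)\gamma'(t)$. Here $\psi(0)=0$, because $\mathbf v$ vanishes at the base point. Hence $K_\cF\cdot F=-2+b'$, where $b'\geq b$ is the sum of the orders of these functions $\psi$.

On a resolution of the base points, a general fibre meets the reduced exceptional divisor in $b$ points and misses the strict transform of $\Delta_v$. As $(S,\Delta_v)$ is log canonical, it follows that $(K_S+\Delta_v)\cdot F\leq-2+b$. Using also $(L-M)\cdot F>0$, we get
$$
-2+b'+aw\leq M\cdot F<L\cdot F\leq b-b'\leq0 .
$$
Therefore $b=b'\in\{0,1\}$, $w<R/2$, and
\begin{equation}\label{eq:WF}
0<W\cdot F\leq2(2-b-aw).
\end{equation}

Suppose that $b=1$. Then $\psi$ has a simple zero, and comparing lowest order terms shows that the linear part of $\mathbf v$ has a non-zero eigenvalue. Such a singularity with infinitely many separatrices is given in suitable analytic coordinates by $ix\partial_x+jy\partial_y$, with $i,j$ coprime positive integers \cite[Chapter 1]{Bru}. The pencil is then locally defined by a rational function of $x^j/y^i$, whose degree is $b=1$. Consequently, \emph{only one component of each member passes through the base point on $S$}.

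For any class $T$, the class $T-\frac{T\cdot F}{e}H$ is orthogonal to $F$. So the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
T^2\leq\frac2e\,(T\cdot F)(T\cdot H).
\end{equation}
In particular $L^2\leq0$, so $W^2>0$ by \eqref{eq:W}. Applying \eqref{eq:hodge} to $W$ and using \eqref{eq:WF}, we find that $W\cdot H>0$ and
\begin{equation}\label{eq:key}
3(4\zeta-L^2)-4G\leq\frac4e\,(2-b-aw)\,W\cdot H .
\end{equation}

\medskip\noindent\emph{Step 3: the degree of the pencil is at most two.}
Suppose that $e\geq3$. Let $\cV$ be the set of invariant curves of $\CL$, viewed on $S$, which do not pass through a base point on $S$. We claim that
\begin{equation}\label{eq:slack}
4\zeta-L^2\geq\frac a6\,|\cV| .
\end{equation}

Near a curve $C\in\cV$, the surface $S$ coincides with the $\PP^1$-fibration which resolves the pencil. This fibration has no multiple fibres, and $C\cdot H<e$. So $C$ is a component of a reducible fibre and $C^2\leq-1$.

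Let $q$ be a point where $C=\{u=0\}$ meets another component $\{v=0\}$ of its fibre, and let $1-x_q$ be the coefficient of that component in $\Delta$. We may assume that the fibration is given by $u^iv^j$ near $q$. Then $N_\cF^*$ is generated by $iv\,du+ju\,dv$. So the map from $N_\cF^*|_C$ to the conormal bundle of $C$ has simple zeros at these points $q$, and it has no other zeros. Hence
\begin{equation}\label{eq:LC}
L\cdot C=-(1-a)C^2-\sum_{q}x_q .
\end{equation}
Near $q$, the pull-back of $L$ is generated by
$$
\omega=u^{1-a}v^{x_q}\Big(i\,\frac{du}u+j\,\frac{dv}v\Big).
$$
We show that $\zeta_q\geq ax_q/2$, using $1-a\geq a/2$. There are two cases.
\begin{itemize}
\item Suppose that $\pi$ is an isomorphism over $q$. Then $u^{-a}du$ and $v^{x_q-1}dv$ are local sections of $\cE$, so $\omega\in(v^{x_q},u^{1-a})\cE$. Hence $\zeta_q\geq(1-a)x_q\geq ax_q/2$.
\item Otherwise $q$ is an accessible point of type (B) or (C). Let $\eta$ be the coefficient of $E_q$ in $Y$. Expanding $Y$ in the orthogonal classes $E_p^*$ shows that $\zeta_q\geq\eta^2$. As a logarithmic form, $\omega$ vanishes along $E_q$ to order at least $1-a+x_q$. Since $\alpha_q\leq\beta_q$, this gives $\eta\geq1-a+x_q-\beta_q$. For type (B) we have $s_q\geq a+1-x_q$, so $\eta\geq(1-a+x_q)/2$. For type (C) we have $\beta_q=1-\xi_q\leq1-2a$, so $\eta\geq a+x_q$. In both cases $\eta^2\geq\frac14(a/2+x_q)^2\geq ax_q/2$.
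\end{itemize}
Each point $q$ lies on at most two curves of $\cV$, so $a\sum_{C\in\cV}\sum_qx_q\leq4\zeta$. Put $U=\frac a2\sum_{C\in\cV}C$. Since $U\cdot F=0$, inequality \eqref{eq:hodge} gives $(L+U)^2\leq0$. Together with \eqref{eq:LC} this yields
$$
-L^2\geq2L\cdot U+U^2\geq\Big(a(1-a)-\frac{a^2}4\Big)\sum_{C\in\cV}(-C^2)-4\zeta .
$$
As $a\leq2/3$, the coefficient in brackets is at least $a/6$. This proves \eqref{eq:slack}.

A member $\Gamma$ with $n_\Gamma\geq4$ contains at least $n_\Gamma/2$ curves of $\CL$. By Step 2, at least $n_\Gamma/2-b\geq(2-b)n_\Gamma/4$ of them belong to $\cV$. Combining \eqref{eq:WH}, \eqref{eq:key} and \eqref{eq:slack} with $G<0$, we obtain
$$
\sum_\Gamma n_\Gamma=n_v>\frac{3\delta}a+\frac{e\,|\cV|}{8(2-b)}\geq\frac92\,\delta+\frac e{32}\sum_{n_\Gamma\geq4}n_\Gamma .
$$
This contradicts Proposition \ref{prop:pencil}.

\medskip\noindent\emph{Step 4: conclusion.}
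Thus $\Lambda$ is a pencil of lines or of conics, and $w_e\leq w<R/2$. Since $W\cdot H>0$, we have $n_v>2n_h$, that is, $n_v>2n/3$. This proves the second claim. Moreover, Proposition \ref{prop:chern} and \eqref{eq:key} give
$$
-\Phi_R\leq-\frac G{a^2}\leq\frac1e\Big(\frac R2-w\Big)\Big(n_v-\frac34R\delta\Big).
$$
If $e=1$, then $n_v\leq d$, so $-\Phi_R\leq(R/2-w_1)d$. If $e=2$, the members of $\Lambda$ contain at most $3\delta$ lines. Indeed, there are at most three singular members, and for $\delta=1$ we use Lemma \ref{lem:degone}. So $n_v\leq2k+3\delta$ and $-\Phi_R\leq(R/2-w_2)k$. This proves \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:five}
Inequality \eqref{eq:five} holds whenever $w_1\geq3$. In particular, it holds if $k\geq3$, or if six of the lines meet only in double and triple points. If $w_1,w_2\geq3$, then
$$
5k+t_2+\frac34t_3\geq d+\frac54t_5+\sum_{r\geq6}(2r-9)t_r .
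$$
\end{corollary}

\begin{proof}
Take $R=6$. Note that $w_1$ is at least $k$ plus the number of lines missing a point of largest multiplicity.
\end{proof}

\section{On quadratic coefficients and sharpness}\label{sec:sharp}

For $k=0$ and $R$ large, the second part of Theorem \ref{thm:main} is Bojanowski's inequality. In the presence of conics we get the following statement.

\begin{corollary}\label{cor:quad}
Suppose that all multiplicities are at most $m$, where $6\leq m\leq2n/3$. Then
$$
(2m-4)k+t_2+\frac34t_3\geq d+\sum_{r\geq5}\Big(\frac{r^2}4-r\Big)t_r .
$$
If $w_2\geq m/2$, for instance if $m\leq4n/9$, then $2m-4$ can be replaced by $\frac32m-4$.
\end{corollary}

\begin{proof}
Take $R=m$, and use $w_1\geq n-m$ and $w_2\geq2n-4m$.
\end{proof}

For ordinary singularities, \cite[Theorem 2.1]{Pokora} has the coefficient $2n-4$, and the best choice of the parameter in its proof gives $3m-4$. A coefficient growing linearly in $m$ cannot be avoided: the arrangement $\mathcal T_h$, with $m=5h$, requires at least $\frac{21}{20}m-4$.

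By Section \ref{sec:extremal}, inequality \eqref{eq:main} is attained with $\varepsilon=0$ and $k>0$ for every even $R\geq6$ and for $R=7$. The next example shows that the coefficients in $\varepsilon$ are optimal too, already for ordinary singularities.

\begin{example}[Arrangements close to a pencil]
Fix $R\geq6$ and an integer $j$ with $0\leq j\leq R/2$. Take $k$ smooth conics through four general points, the six lines joining these points, and $j$ general lines through one of the points. For large $k$ we have $w_1\geq k$, $w_2=j$ and $t_2=jk+O(1)$. The only other singularities are four points of multiplicity $k+O(1)$. Hence
$$
\Phi_R=-(R/2-j)k+O(1).
$$
These arrangements satisfy the hypotheses of \cite{PSz}. So even in that setting the coefficients $8,7,6,5$ in \eqref{eq:five}, for $w_2=0,1,2,3$, cannot be lowered. Similarly, $d-j$ concurrent lines together with $j$ general lines have $w_1=j$ and $\Phi_R=-(R/2-j)d+O(1)$.
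\end{example}

\begin{example}[A pencil of cubics]
Theorem \ref{thm:main} does not extend to $R=4$. Take six general points $p_0,\dots,p_5$. For $i=1,\dots,5$ take the line $p_0p_i$ and the conic through the five points other than $p_i$. These curves form the reducible members of the pencil of cubics which are singular at $p_0$ and pass through the other five points. We have
$$
d=k=5,\quad t_2=t_5=5,\quad t_{10}=1,\quad w_1=w_2=5,
$$
and $\Phi_4=-1$.
\end{example}

\begin{remark}
Theorem \ref{thm:main} remains true if the arrangement also contains smooth curves of degrees $d_j\geq3$. One takes $n$ to be the total degree and adds $\sum_j\big(\frac34Rd_j(d_j-1)-d_j^2\big)$ to the left side of \eqref{eq:main}. Indeed, such a curve adds $d_j^2$ to the right side of \eqref{eq:count} and has $d_j(d_j-1)$ tangents through $O$. It has positive genus, so it is not invariant under $\cF$. The rest of the proof is unchanged.
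\end{remark}

We end with two points which are not settled here.

\begin{question}
What is the best coefficient of $k$ in \eqref{eq:five} for arrangements with ordinary singularities and $w_1,w_2\geq4$? By Corollary \ref{cor:five} and Section \ref{sec:ico}, it lies between $19/4$ and $5$.
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for $5\leq R<6$?
\end{question}

\end{document}
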